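\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Nested cycles without crossings via random paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked in 1975 whether a linear number of edges forces two edge-disjoint cycles, one of which visits all vertices of the other in the same cyclic order. Gil Fern\'andez, Kim, Kim and Liu showed that it does. We give a short, self-contained proof of their theorem, with an explicit constant. The pieces of the outer cycle are chosen independently at random, and a first moment calculation shows that they can be made disjoint.
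\end{abstract}

\section{Introduction}\label{sec-intro}

Which configurations of cycles are forced by a large constant average degree? Two cycles are \emph{nested} if one of them, the outer cycle, contains every vertex of the other. Answering a question of Erd\H{o}s~\cite{Erdos}, Bollob\'as~\cite{Bol} showed that constant average degree forces two edge-disjoint nested cycles, and Chen, Erd\H{o}s and Staton~\cite{CES} obtained any fixed number of them.

Erd\H{o}s~\cite{Erdos} also asked for a geometric version. Two edge-disjoint nested cycles are \emph{nested cycles without crossings} if the outer cycle visits the vertices of the inner one in their cyclic order. Thus, when the outer cycle is drawn as a convex polygon, the inner edges are non-crossing chords. Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL} proved that constant average degree is again sufficient. The purpose of this note is to give a simpler proof of their theorem.

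\begin{theorem}\label{thm-main}
Every graph of average degree at least $10^{18}$ contains two nested cycles without crossings.
\end{theorem}

The proof in~\cite{GKKL} uses robust sublinear expanders to build a structure called a kraken, with cases according to the number of vertices of high degree. Later work has addressed $k$ nested cycles without crossings. Xu, Zeng and Zhang~\cite{XZZ} showed that polylogarithmic average degree suffices, and Dragani\'c~\cite{Dra} reduced this to $2^{O_k(\log^* n)}$ for $n$-vertex graphs. His paper includes a short argument for two cycles, but it needs an expansion property that constant average degree does not provide. Ai, Gutin and Hao~\cite{AGH} obtained a constant bound for every $k$, using sublinear expanders, tree extendability, a separator theorem and rooted clique minors.

We keep the outline of~\cite{GKKL}: the inner cycle is a shortest cycle, two arms are attached to each of its vertices, and consecutive arms are joined up. Our arms are trees, as in~\cite{AGH,Dra}. The simplification is in the joining. Linking the arms one pair at a time requires them to be large compared with the paths already built, and hence large in terms of $n$. We instead choose all the paths independently at random, each minimising the sum of the squares of the probabilities with which it visits the vertices. This sum is small as soon as the arms are large, however long the path may be. Arms of size polynomial in the girth therefore suffice, and breadth-first search supplies them. We need no bounds on path lengths or on the maximum degree, and we quote no results.

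The individual tools are not new. Lemma~\ref{lem-expander} is the minimal subgraph argument of Mader~\cite{Mader} and Koml\'os and Szemer\'edi~\cite{KS}; compare~\cite[Lemma~2.3]{AGH}. The minimum sum of squares above is the vertex extremal length of Cannon~\cite{Can}. Lemma~\ref{lem-diffuse} is a version of the principle that an isoperimetric inequality bounds extremal length or electrical resistance, found in the work of Thomassen~\cite{Tho}, He and Schramm~\cite{HS}, and Benjamini and Kozma~\cite{BK}. Controlling the intersections of independent random paths by such sums of squares is an idea used by Biswal, Lee and Rao~\cite{BLR}. Our contribution is to combine these tools with the girth.

Our argument is specific to two cycles, and its constant is surely far too large.

\begin{question}
What is the least average degree that forces two nested cycles without crossings?
\end{question}

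\medskip
\noindent\textbf{Organisation.} Section~\ref{sec-prelim} provides the host graph and the trees. In Section~\ref{sec-main} we deduce Theorem~\ref{thm-main} from a lemma on random paths, which is proved in Section~\ref{sec-diffuse}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

Graphs are finite, simple and non-empty. We write $|H|$, $e(H)$ and $\delta(H)$ for the order, number of edges and minimum degree of $H$. A \emph{separation} of $H$ is a pair $(Y,Z)$ of sets with $Y\cup Z=V(H)$ and no edge between $Y\setminus Z$ and $Z\setminus Y$. A \emph{path from $A$ to $B$} is any path whose first vertex is in $A$ and whose last vertex is in $B$; it may be a single vertex. In sums and set operations we identify a path with its vertex set. For $p\colon V(H)\to\mathbb{R}$, let $\|p\|=(\sum_v p(v)^2)^{1/2}$.

\subsection{Polynomial expanders}

The following weak form of expansion is all we need.

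\begin{defin}
A graph $H$ is a \emph{polynomial expander} if every separation $(Y,Z)$ of $H$ satisfies
\[
|Y\cap Z|\ge \tfrac14\min\{|Y|,|Z|\}^{3/4}.
\]
\end{defin}

In particular, a polynomial expander is connected.

\begin{lemma}\label{lem-expander}
Let $d>0$. Every graph $G$ of average degree at least $8d$ contains a polynomial expander $H$ with $\delta(H)\ge d$.
\end{lemma}

\begin{proof}
Put $f(x)=x-x^{3/4}$. Among the subgraphs $H\subseteq G$ with $e(H)>4d\,f(|H|)$, of which $G$ is one, choose one whose order $n$ is least. Then $n\ge2$. By the mean value theorem,
\begin{equation}\label{eq-concave}
(y+z)^{3/4}\le z^{3/4}+\tfrac34y^{3/4}\qquad\text{whenever }1\le y\le z.
\end{equation}
By minimality and~\eqref{eq-concave} with $(y,z)=(1,n-1)$, each vertex $v$ of $H$ has degree
\[
e(H)-e(H-v)>4d\big(f(n)-f(n-1)\big)\ge d.
\]
Now let $(Y,Z)$ be a separation of $H$ with $y=|Y|\le|Z|=z$. If $z=n$, then $|Y\cap Z|=y\ge y^{3/4}/4$. Otherwise $1\le y\le z<n$. As $e(H)\le e(H[Y])+e(H[Z])$, minimality gives $f(n)<f(y)+f(z)$. Using $n\le y+z$ and~\eqref{eq-concave}, we obtain
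\[
|Y\cap Z|=y+z-n>y^{3/4}+z^{3/4}-n^{3/4}\ge\tfrac14y^{3/4}.\qedhere
\]
\end{proof}

\subsection{Trees on a shortest cycle}

\begin{lemma}\label{lem-trees}
Let $D\ge2$ be an integer, let $C=v_1\dots v_g$ be a shortest cycle in a graph $H$ with $\delta(H)\ge10D$, and let $r=\lceil g/8\rceil$. Then each $v_i$ is the root of two trees $T_i^-,T_i^+\subseteq H$, each of depth at most $r$ and order at least $D^r$, such that each of the $2g$ trees meets $C$ only in its root and no two of them share a vertex outside $C$.
\end{lemma}

\begin{proof}
If $g\le4$, then $r=1$ and each $v_i$ has at least $10D-3\ge 2gD$ neighbours outside $C$, so we can greedily choose $2g$ stars with $D$ leaves each.

If $g\ge5$, then $4r<g$. For $1\le j\le r$, join every vertex at distance $j$ from $C$ to one neighbour at distance $j-1$. This gives a forest $F$ with roots $v_1,\dots,v_g$. Let $u$ have depth less than $r$ in $F$. Every edge $uw$ of $H$ lies in $F\cup C$: otherwise, since $F\cup C$ contains a path from $u$ to $w$ of length at most $(r-1)+g/2+r$, there would be a cycle of length at most $2r+g/2<g$. Hence $u$ has at least $10D-2\ge2D$ children in $F$. Divide the children of $v_i$ into two groups of size at least $D$. Each group, together with its descendants and $v_i$, forms a tree with at least $D^r$ vertices at depth $r$.
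\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

We shall join consecutive trees by random paths of the following kind (see Figure~\ref{fig-outer}).

\begin{defin}
A random path $Q$ in a graph $H$ is \emph{$\eps$-diffuse} if the function $p(v)=\bP(v\in Q)$ satisfies $\|p\|\le\eps$.
\end{defin}

\begin{lemma}\label{lem-diffuse}
Let $H$ be a polynomial expander, let $s$ be a positive integer, and let $A,B\subseteq V(H)$ have size at least $s$. Then there is a $14s^{-1/4}$-diffuse random path from $A$ to $B$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (-1.6,0)--(9.6,0) node[right]{$C$};
\foreach \x in {0,4,8}{
  \draw[fill=black!8] (\x,0)--(\x-1.3,1.6)--(\x-0.15,1.6)--cycle;
  \draw[fill=black!8] (\x,0)--(\x+1.3,1.6)--(\x+0.15,1.6)--cycle;
}
\draw[blue,thick] (0,0)--(0.7,1.6);
\draw[blue,thick] (3.3,1.6)--(4,0)--(4.7,1.6);
\draw[blue,thick] (7.3,1.6)--(8,0);
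\draw[red,thick] (0.7,1.6) to[out=70,in=110] node[above]{$Q_{i-1}$} (3.3,1.6);
\draw[red,thick] (4.7,1.6) to[out=70,in=110] node[above]{$Q_i$} (7.3,1.6);
\fill (0,0) circle (2pt) node[below]{$v_{i-1}$};
\fill (4,0) circle (2pt) node[below]{$v_i$};
\fill (8,0) circle (2pt) node[below]{$v_{i+1}$};
\node at (5.15,0.6) {\small$T_i^+$};
\node at (6.8,0.6) {\small$T_{i+1}^-$};
\end{tikzpicture}
\caption{Part of the outer cycle: random paths (red), extended to $C$ inside the trees (blue).}\label{fig-outer}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-expander}, the given graph contains a polynomial expander $H$ with $\delta(H)\ge10^{17}$. Let $C=v_1\dots v_g$ be a shortest cycle in $H$, with indices in $\bZ_g$. Take $r$ and the trees $T_i^\pm$ from Lemma~\ref{lem-trees} with $D=10^{16}$, and put $\eps=14\cdot10^{-4r}<1$.

Using Lemma~\ref{lem-diffuse} with $s=D^r$, choose independently for each $i\in\bZ_g$ an $\eps$-diffuse random path $Q_i$ from $V(T_i^+)$ to $V(T_{i+1}^-)$, and write $p_i(v)=\bP(v\in Q_i)$. Let $L_i$ be the set of vertices on the two tree paths that join the first vertex of $Q_i$ to $v_i$ in $T_i^+$ and the last vertex of $Q_i$ to $v_{i+1}$ in $T_{i+1}^-$. Then $|L_i|\le2r+2$, and $L_i$ depends only on $Q_i$.

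For $i\ne j$, independence, the Cauchy--Schwarz inequality and the bound $p_i(v)\le\eps$ give
\[
\bE\,|Q_i\cap(Q_j\cup L_j)|\le\sum_v p_i(v)p_j(v)+\sum_v p_i(v)\,\bP(v\in L_j)\le\eps^2+(2r+2)\eps\le5r\eps.
\]
There are fewer than $g^2\le64r^2$ ordered pairs $(i,j)$ with $i\neq j$, and
\[
64r^2\cdot5r\eps=4480\,r^3\,10^{-4r}<1\qquad\text{for every integer }r\ge1.
\]
We may therefore fix an outcome in which $Q_i$ avoids $Q_j\cup L_j$ whenever $i\ne j$. Each $v_j$ lies in both $L_{j-1}$ and $L_j$, so no $Q_i$ meets $C$.

Together with its two tree paths, $Q_i$ forms a walk from $v_i$ to $v_{i+1}$ in which every edge has an end outside $C$. Shorten this walk to a path $P_i\subseteq Q_i\cup L_i$ from $v_i$ to $v_{i+1}$. Then $P_i$ uses no edge of $C$ and meets $C$ only in its ends. For $i\ne j$, the sets $L_i$ and $L_j$ come from four different trees, so they share no vertex outside $C$. By our choice of outcome, the same is true of $P_i$ and $P_j$. Hence $P_1P_2\dots P_g$ is a cycle that is edge-disjoint from $C$ and visits $v_1,\dots,v_g$ in this order.
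\end{proof}

\section{Spreading a path thin}\label{sec-diffuse}

It remains to prove Lemma~\ref{lem-diffuse}. We take the most diffuse random path and use its probabilities as vertex weights. Optimality says that $A$ and $B$ are far apart with respect to these weights. Each intermediate distance from $A$ defines a separation, and expansion then bounds how far apart they can be.

\begin{proof}[Proof of Lemma~\ref{lem-diffuse}]
Since $H$ is connected, the set of paths from $A$ to $B$ is non-empty and finite. By compactness, there is a random path $Q$ from $A$ to $B$ for which $p(v)=\bP(v\in Q)$ has the least possible norm. Put $\lambda=\|p\|^2>0$, and define the \emph{weight} of a path $R$ to be $p(R)=\sum_{v\in R}p(v)$. If $R$ is a path from $A$ to $B$, then replacing $Q$ by $R$ with a small probability $\eta>0$ changes the squared norm to
\[
\|(1-\eta)p+\eta\mathbf{1}_R\|^2=\lambda+2\eta\big(p(R)-\lambda\big)+O(\eta^2).
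\]
By minimality, every path from $A$ to $B$ therefore has weight at least $\lambda$.

For each vertex $v$, let $b(v)$ be the least weight of a path from $A$ to $v$, and let $a(v)=b(v)-p(v)$. Then $a=0$ on $A$ and $b\ge\lambda$ on $B$, while $a(u)\le b(v)$ whenever $u$ and $v$ are equal or adjacent. It follows that, for each $t\in[0,\lambda]$, the sets
\[
Y_t=\{v:a(v)\le t\}\qquad\text{and}\qquad Z_t=\{v:b(v)\ge t\}
\]
form a separation of $H$ with $A\subseteq Y_t$ and $B\subseteq Z_t$. In particular, $|Y_t|,|Z_t|\ge s$.

List the vertices once in increasing order of $a$ and once in decreasing order of $b$, breaking ties arbitrarily. Let $i(v)$ and $j(v)$ be the positions of $v$ in the two lists, and put
\[
q(v)=\max\{i(v),s\}^{-3/4}+\max\{j(v),s\}^{-3/4}.
\]
As $\sum_{m\ge1}\max\{m,s\}^{-3/2}\le s^{-1/2}+\int_s^\infty x^{-3/2}\,dx=3s^{-1/2}$, the triangle inequality gives $\|q\|\le2\sqrt3\,s^{-1/4}$.

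The set $Y_t$ is an initial segment of the first list, and $Z_t$ is an initial segment of the second. So each $v\in Y_t\cap Z_t$ has $q(v)\ge|Y_t|^{-3/4}+|Z_t|^{-3/4}\ge\min\{|Y_t|,|Z_t|\}^{-3/4}$. Since $H$ is a polynomial expander, this implies that
\[
\sum_{v\in Y_t\cap Z_t}q(v)\ge\frac14\qquad\text{for every }t\in[0,\lambda].
\]
A vertex $v$ lies in $Y_t\cap Z_t$ only when $t$ is in the interval $[a(v),b(v)]$, which has length $p(v)$. Integrating over $t\in[0,\lambda]$ and applying the Cauchy--Schwarz inequality, we get
\[
\frac{\|p\|^2}{4}=\frac\lambda4\le\sum_v p(v)q(v)\le\|p\|\,\|q\|.
\]
Thus $\|p\|\le4\|q\|\le8\sqrt3\,s^{-1/4}<14s^{-1/4}$.
\end{proof}

\end{document}
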